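\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Superactivation of private capacity for arbitrary access structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

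\begin{document}
\maketitle

\begin{abstract}
The private capacity of a quantum channel $\cN$, $P(\cN)$, is the highest
rate at which $\cN$ can carry classical messages that remain secret from
its environment. It was recently discovered that two channels of private
capacity zero may have a positive private capacity when used together.

We determine all the patterns in which this can happen, for any number of
channels. For every family $\cF$ of nonempty subsets of $[t]$ that is
closed under taking supersets, we construct finite-dimensional channels
$\cN_1,\ldots,\cN_t$ such that $P(\bigotimes_{i\in S}\cN_i)$ is positive
when $S\in\cF$, and is exactly zero otherwise. In particular, there are
three channels that permit private communication together although no two
of them do. This settles the private-capacity version of the question of
Smith and Yard on triples of channels. It also follows that the channels of
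private capacity zero are not a finite union of families closed under
tensor products. The same patterns are realized by wiretap channels with
classical inputs and quantum outputs.
\end{abstract}

\section{Introduction}\label{sec-intro}
A quantum channel from $A$ to $B$ is a map of the form
$\cN(\rho)=\tr_E V\rho V^\dagger$, where $V:A\to B\otimes E$ is an isometry.
Throughout, all Hilbert spaces are finite-dimensional. When the state
$\rho$ is sent, the receiver obtains $\cN(\rho)$, and an eavesdropper who
holds the entire environment obtains $\cN^c(\rho)=\tr_B V\rho V^\dagger$.

An $(n,\epsilon)$-code for $\cN$ is a list of states on $A^{\otimes n}$, one
for each message, with two properties: a single measurement of the receiver
identifies each message with probability at least $1-\epsilon$, and any two
of the resulting states of the eavesdropper are within trace distance
$\epsilon$. (The trace distance of $\rho$ and $\sigma$ is
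$\frac12\|\rho-\sigma\|_1$.) The private capacity $P(\cN)$ is the supremum
of all $R$ such that, for every $\epsilon>0$ and every large $n$, there is
an $(n,\epsilon)$-code with at least $2^{Rn}$ messages. By the coding
theorem of Devetak \cite{Devetak} and of Cai, Winter and Yeung \cite{CWY},
whenever the input state is chosen as a function of a finite random
variable $U$,
\begin{equation}\label{eq-coding}
P(\cN)\geq I(U;B)-I(U;E)~,
\end{equation}
where $I$ denotes the quantum mutual information.

The tensor product of channels describes their use in parallel, with a
joint encoder and a joint decoder. Given channels $\cN_1,\ldots,\cN_t$ and a
nonempty set $S\subseteq[t]=\{1,\ldots,t\}$, write
$\cN_S=\bigotimes_{i\in S}\cN_i$. Since a channel may always be ignored, the
sets $S$ with $P(\cN_S)>0$ form an \emph{access structure}, that is, a
family of nonempty subsets of $[t]$ closed under taking supersets. For
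classical wiretap channels the corresponding family is trivial: it follows
from the work of Csisz\'ar and K\"orner \cite{CK} that a product has a
positive secrecy capacity only if one of its factors does.

Smith and Yard \cite{SY} found two channels of \emph{quantum} capacity zero
whose product has a positive quantum capacity, an effect known as
superactivation. They asked whether there are triples of channels with this
behavior, and whether the private capacity can be superactivated as well.
The private capacity was soon shown to be non-additive \cite{LWZG,SS}, but
the second question was answered only recently, by Zhu and Wang
\cite{ZWprivate} and by Uthirakalyani, Halder and Elkouss \cite{UHE}, who
gave pairs with $P(\cN_1)=P(\cN_2)=0<P(\cN_1\otimes\cN_2)$. In the example of
\cite{ZWprivate}, the environment of one channel can reproduce the
receiver's state, and the environment of the other can reproduce its
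transpose. Each of these two properties is preserved by tensor products,
and forces the private capacity to vanish. An example in which $t$ channels
are all needed calls for $t$ different properties of this kind, one for
each set of $t-1$ channels. To our knowledge, no such example was known for
any $t\geq3$.

We exhibit a continuum of such properties, and use them to show that
monotonicity is the only restriction on the sets of positive private
capacity. Our main result, whose proof appears in Section \ref{sec-access},
is the following.

\begin{theorem}\label{thm-main}
For every $t$ and every access structure $\cF$ on $[t]$ there are quantum
channels $\cN_1,\ldots,\cN_t$ such that, for every nonempty
$S\subseteq[t]$:
\begin{enumerate}
\item If $S\in\cF$, then $P(\cN_S)\geq1$.
\item If $S\notin\cF$, then $P(\cN_S)=0$. Moreover, there is no $n$ for
which $\cN_S$ has an $(n,\frac1{10})$-code with two messages.
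\end{enumerate}
\end{theorem}

Taking $\cF=\{[t]\}$ gives $t$ channels that can transmit privately
together, while no $t-1$ of them can transmit even one private bit. Taking
$\cF=\{S:|S|\geq2\}$ gives $t$ channels of private capacity zero, every two
of which superactivate. As $t$ is arbitrary, the channels of private
capacity zero are not a finite union of families closed under tensor
products. In particular, no finite list of subadditive upper bounds on $P$
detects all of its zeros.

The theorem concerns the private capacity only. Our channels have a
positive partial transpose, so all their products have quantum capacity
zero, and the question on triples for the quantum capacity is not resolved
here. We make no attempt to optimize the dimensions.

The proof also yields a result for a simpler model. A
\emph{classical-quantum (cq) wiretap channel} $W=(\omega,\zeta)$ has a
finite input alphabet, and on the letter $x$ it hands a state $\omega_x$ to
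the receiver and a state $\zeta_x$ to the eavesdropper. Its capacity $P(W)$
is defined as above, with the sender allowed to randomize, and
\eqref{eq-coding} remains valid \cite{CWY,Devetak}. Tikku, Berta and Renes
\cite{TBR} showed that the one-use private information is non-additive in
this model; see also \cite{Separable} for superactivation of two channels
with separable inputs. The next statement is proved in Section
\ref{sec-access} as well.

\begin{proposition}\label{prop-cq}
For every access structure $\cF$ on $[t]$ there are cq wiretap channels
$W_1,\ldots,W_t$, each with four input letters and a three-dimensional
receiver, such that a nonempty $S\subseteq[t]$ satisfies
$P(\bigotimes_{i\in S}W_i)>0$ iff $S\in\cF$.
\end{proposition}

\section{Channels with a prescribed access structure}\label{sec-access}
Every space comes with a fixed orthonormal basis, and $\cL(B)$ denotes the
space of operators on $B$. A linear map $\Phi$ between spaces of operators
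is \emph{Hermitian} if $\Phi(X^\dagger)=\Phi(X)^\dagger$, and its adjoint is
defined by $\tr\Phi(\rho)X=\tr\rho\,\Phi^*(X)$. We identify a family of
states $\omega=(\omega_x)$ with the \emph{cq channel}
$\rho\mapsto\sum_x\rho_{xx}\omega_x$. For a Hermitian form $q$ we write
$q(v)=q(v,v)$. Hermitian forms satisfy
\begin{equation}\label{eq-tensor}
\pm p\leq q~\mbox{ and }~\pm p'\leq q'
\quad\Longrightarrow\quad \pm\, p\otimes p'\leq q\otimes q'~,
\end{equation}
since $2(q\otimes q'\pm p\otimes p')
=(q+p)\otimes(q'\pm p')+(q-p)\otimes(q'\mp p')$.

To show that a capacity vanishes, we compare the means and variances of the
observables of the two parties. This comparison is due to Zhu and Wang
\cite{ZWshadows}; see also Hirche \cite{Hirche}. In \cite{ZWshadows} it is
required to hold in the presence of an arbitrary reference system, and for
our purposes it is essential to drop that requirement.

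\begin{definition}
Let $\cE$ and $\cB$ be channels with the same input space. We say that
$\cE$ \textbf{dominates} $\cB$ if for every Hermitian operator $X$ on the
output of $\cB$ there is a Hermitian operator $Y$ on the output of $\cE$
such that $\cE^*(Y)=\cB^*(X)$ and $\cE^*(Y^2)\leq\cB^*(X^2)$.
\end{definition}

Domination is transitive, and is preserved when the same channel is applied
before both $\cE$ and $\cB$. In addition, $\cE$ dominates $\cD\circ\cE$ for
every channel $\cD$: take $Y=\cD^*(X)$, and use the Schwarz inequality
$\cD^*(X)^2\leq\cD^*(X^2)$.

\begin{lemma}\label{lem-dominate}
Suppose that the channel from $n$ inputs to the eavesdropper dominates the
channel from these inputs to the receiver. Then there is no
$(n,\frac1{10})$-code with two messages.
\end{lemma}
\begin{proof}
Put $\epsilon=\frac1{10}$. Let $\rho_0,\rho_1$ be such a code, and let
$0\leq X\leq I$ be the measurement operator on which the receiver decides
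for the message $1$. As $X^2\leq X$ and $(I-X)^2\leq I-X$, the expectation
of $(X-uI)^2$ on the input $\rho_u$ is at most $\epsilon$, for $u=0,1$. By
domination the same holds for $(Y-uI)^2$, with a suitable observable $Y$ of
the eavesdropper. If she measures $Y$ and compares the result with
$\frac12$, she errs with probability at most $4\epsilon$ on each message.
Her two states are therefore at trace distance at least
$1-8\epsilon>\epsilon$, a contradiction.
\end{proof}

The next definition supplies one sufficient condition for domination for
each $0<\theta<1$. Its right-hand side is the Wigner--Yanase--Dyson form
(cf.\ \cite{Lieb}).

\begin{definition}
Let $0<\theta<1$. A cq wiretap channel $(\omega,\zeta)$ has \textbf{type}
$\theta$ if there is a Hermitian map $J$, from the operators of the
receiver to those of the eavesdropper, such that for every letter $x$ and
every (not necessarily Hermitian) operator $X$,
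\begin{align}
\tr\zeta_xJ(X)&=\tr\omega_xX~,\label{eq-mean}\\
\tr\zeta_xJ(X)^\dagger J(X)&\leq
\tr\omega_x^{\theta}X^\dagger\omega_x^{1-\theta}X~.\label{eq-type}
\end{align}
\end{definition}

A channel may have several types, with a different map $J$ for each. To
\emph{add a public letter} $z$ to a wiretap channel means to add a new
basis vector $\ket z$ to both output spaces, and to set
$\omega_z=\zeta_z=\kb zz$.

\begin{lemma}\label{lem-type}
The cq wiretap channels of a given type $\theta$ are closed under tensor
products and under adding public letters. If $(\omega,\zeta)$ has type
$\theta$, then $\zeta$ dominates $\omega$.
\end{lemma}
\begin{proof}
For a fixed letter, both sides of \eqref{eq-type} are positive semidefinite
forms in $X$. For a product of two channels use $J_1\otimes J_2$. Then
\eqref{eq-mean} holds by linearity. The two forms of a pair of letters are
the tensor products of the forms of these letters, so \eqref{eq-type}
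follows from \eqref{eq-tensor}.

For a public letter $z$ use $X\mapsto J(X')\oplus X_{zz}$, where $X'$ is the
compression of $X$ to the original space. Nothing changes for the old
letters, and for $z$ both conditions hold with equality.

Finally, let $X$ be Hermitian, and write it in an eigenbasis of $\omega_x$,
with eigenvalues $w_i$. Since $|X_{ij}|=|X_{ji}|$,
$$\tr\omega_x^{\theta}X\omega_x^{1-\theta}X
=\sum_{i,j}w_i^{1-\theta}w_j^{\theta}|X_{ij}|^2
\leq\sum_{i,j}\big((1-\theta)w_i+\theta w_j\big)|X_{ij}|^2
=\tr\omega_xX^2~.$$
Hence $Y=J(X)$ is as required.
\end{proof}

The eavesdropper of a wiretap channel does not hold the entire environment,
which would reveal the input letter to her. The following proposition,
proved in Section \ref{sec-simulation}, overcomes this difference between
the two models.

\begin{proposition}\label{prop-simulation}
To every cq wiretap channel $W=(\omega,\zeta)$ and every $0<\delta<1$ one
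can assign a quantum channel $\cN=\cN(W,\delta)$ so that the following hold.
\begin{enumerate}
\item There are input states $\rho_x$ and fixed states $\tau,\tau'$ such
that, for every letter $x$, the states $\cN(\rho_x)$ and $\cN^c(\rho_x)$ are
within trace distance $\delta$ of $\omega_x\otimes\tau$ and
$\zeta_x\otimes\tau'$, respectively. (The latter is viewed as a state on a
fixed subspace of the environment.)
\item If $W_1,\ldots,W_m$, not necessarily distinct, have a common type,
then $\bigotimes_i\cN(W_i,\delta)^c$ dominates
$\bigotimes_i\cN(W_i,\delta)$.
\end{enumerate}
\end{proposition}

We distribute the types among the channels using the set system of Alon and
Lubetzky \cite[Lemma 2.2]{AL}; the complementary sets appear in the secret
sharing scheme of Ito, Saito and Nishizeki \cite{ISN}.

\begin{lemma}[\cite{AL}]\label{lem-sets}
For every access structure $\cF$ on $[t]$ there are an integer $r\geq1$ and
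sets $T_1,\ldots,T_t\subseteq\{0,\frac1r,\ldots,\frac{r-1}r\}$ such that a
nonempty $S\subseteq[t]$ belongs to $\cF$ iff
$\bigcap_{i\in S}T_i=\emptyset$.
\end{lemma}
\begin{proof}
List the maximal sets outside $\cF$ as $S_0,\ldots,S_{r-1}$, and put
$T_i=\{j/r:i\in S_j\}$. Then $j/r$ lies in $\bigcap_{i\in S}T_i$ exactly when
$S\subseteq S_j$.
\end{proof}

\begin{proof}[\textbf{\em Proof of Proposition \ref{prop-cq}}]
Take $r$ and $T_1,\ldots,T_t$ from Lemma \ref{lem-sets}, and set
$$\mu=\big(2t^2(4r)^t\big)^r~,\qquad\lambda=\frac1{4(r+1)\mu}~.$$
The input alphabet is $\{+,-,\uparrow,\downarrow\}$. For $0\leq a\leq1$
define the following positive matrices, whose rows and columns are indexed
by $1,-1$:
$$\beta_\pm(a)=\begin{pmatrix}1&\pm\frac12\\ \pm\frac12&1\end{pmatrix},\qquad
\beta_\uparrow(a)=\begin{pmatrix}\mu^{a}&0\\0&\mu^{-a}\end{pmatrix},\qquad
\beta_\downarrow(a)=\begin{pmatrix}\mu^{-a}&0\\0&\mu^{a}\end{pmatrix}.$$
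Write $\beta_x=\beta_x(1)$, and let $\beta_x'$ be the diagonal part of
$\beta_x$. The channel $W_i=(\omega,\zeta)$ is given by
\begin{equation}\label{eq-gadget}
\omega_x=w_x\oplus\lambda\beta_x~,\qquad
\zeta_x=w'_x\oplus2\lambda\beta'_x\oplus
\bigoplus_{a\in T_i}2\lambda\beta_x(a)~,
\end{equation}
where $w_x,w_x'$ are the $1\times1$ blocks that make the traces equal to
$1$. They are nonnegative, as $\tr\beta_x(a)\leq2\mu$.

We claim that $W_i$ has type $\theta=(1+a)/2$ for every $a\in T_i$. Put
$J(I)=I$. If the top left entry of $X$ is zero, write its lower $2\times2$
block as $D+O$, with $D$ diagonal and $O$ off-diagonal. Let $J(X)$ equal
$D/2$ in the block of $\beta'_x$, equal $O/2$ in the block of $\beta_x(a)$,
and vanish elsewhere. This defines a Hermitian map, and \eqref{eq-mean}
holds because $\beta_x(a)$ and $\beta_x$ have the same off-diagonal entries.

By \eqref{eq-mean}, the difference between the two sides of \eqref{eq-type}
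is unchanged when a multiple of $I$ is added to $X$. We may thus assume that
the top left entry of $X$ is zero. The left side of \eqref{eq-type} is then
\begin{equation}\label{eq-left}
\frac\lambda2\left(\tr\beta'_xD^\dagger D+\tr\beta_x(a)O^\dagger O\right),
\end{equation}
and the right side is at least
\begin{equation}\label{eq-right}
\lambda\,\big\|\beta_x^{(1-\theta)/2}(D+O)\beta_x^{\theta/2}\big\|_2^2~,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. If $x=\pm$, then
\eqref{eq-left} equals $\frac\lambda2\|D+O\|_2^2$, since $O^\dagger O$ is
diagonal, and \eqref{eq-right} is at least as large, since
$\beta_x\geq\frac12I$. If $x={\uparrow}$, the squared modulus of the entry
$(b,b')$ of $D+O$ appears in \eqref{eq-right} with the weight
$\lambda\mu^{(1-\theta)b+\theta b'}$. This weight is $\lambda\mu^{b'}$ when
$b=b'$, and $\lambda\mu^{ab'}$ when $b=-b'$, so \eqref{eq-right} is exactly
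twice \eqref{eq-left}. The case $x={\downarrow}$ is the same, with
$\mu^{-1}$ in place of $\mu$. This proves the claim.

If $S\notin\cF$, the channels $W_i$, $i\in S$, therefore have a common type,
and their product has capacity zero by Lemmas \ref{lem-type} and
\ref{lem-dominate}.

Now let $S\in\cF$, and put $k=|S|$. Let $U$ be a uniform sign, and choose
the letters $(x_l)_{l\in S}$ as follows. Pick a uniform pair
$(i,j)\in S^2$, independently of $U$.
\begin{itemize}
\item If $i=j$, the letters are uniform signs, conditioned on their product
being $U$.
\item If $i\neq j$, then $x_i={\uparrow}$, $x_j={\downarrow}$, and the other
letters are independent uniform signs.
\end{itemize}
The second case carries no information. As in \cite{ZWprivate}, it serves as
a background that disturbs the eavesdropper more than the receiver. For
every tuple $\mathbf a=(a_l)_{l\in S}$ we have
\begin{equation}\label{eq-average}
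\mathbb E\Big[\bigotimes_{l\in S}\beta_{x_l}(a_l)~\Big|~U\Big]
=D_{\mathbf a}+\frac{U}{k2^k}
\begin{pmatrix}0&1\\1&0\end{pmatrix}^{\otimes k},
\end{equation}
where $D_{\mathbf a}$ is the diagonal matrix whose entry at
$b\in\{1,-1\}^S$ is
$$D_{\mathbf a}(b)=\frac1{k^2}\sum_{i,j\in S}\mu^{a_ib_i-a_jb_j}
=D_{\mathbf a}(-b)~.$$

Expand the tensor product of the direct sums in \eqref{eq-gadget}. The
blocks $w_x$, $w'_x$ and $\beta'_x$ take the same value at $x=+$ and at
$x=-$. When $i=j$, any $k-1$ of the signs are independent of $U$. Hence the
average of a summand with such a factor does not depend on $U$. By
\eqref{eq-average}, the average of every other summand splits into
$2\times2$ blocks, one for each pair $\{b,-b\}$, of the form
$\left(\begin{smallmatrix}m&Ue\\Ue&m\end{smallmatrix}\right)$ with
$0<e\leq m$. The mutual information with $U$ is the sum of the
contributions of these blocks. In natural units, a block contributes
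$$(m+e)\ln\Big(1+\frac em\Big)+(m-e)\ln\Big(1-\frac em\Big)
=m\sum_{h\geq1}\frac{(e/m)^{2h}}{h(2h-1)}~,$$
which lies between $e^2/m$ and $2e^2/m$.

For the receiver $\mathbf a=(1,\ldots,1)$. The block of $b=(1,\ldots,1)$ has
$m=\lambda^k$ and $e=\lambda^k/(k2^k)$, so
$$I(U;B)\geq\frac{\lambda^k}{k^24^k}~.$$
For the eavesdropper $\mathbf a$ ranges over the (possibly empty) set
$\prod_{l\in S}T_l$, giving at most $r^k2^{k-1}$ blocks. Since
$\bigcap_{l\in S}T_l=\emptyset$, each such tuple has two entries
$a_i\neq a_j$. These are nonnegative, so
$|a_ib_i-a_jb_j|\geq|a_i-a_j|\geq1/r$ for every $b$. All her blocks thus have
$m\geq(2\lambda)^kk^{-2}\mu^{1/r}$ and $e=\lambda^k/k$, and by the choice of
$\mu$,
$$I(U;E)\leq r^k\lambda^k\mu^{-1/r}\leq\frac{\lambda^k}{2k^24^k}~.$$
We conclude that $I(U;B)>I(U;E)$, and the capacity is positive by
\eqref{eq-coding}.
\end{proof}

\begin{proof}[\textbf{\em Proof of Theorem \ref{thm-main}}]
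Let $W_1,\ldots,W_t$ be the channels in \eqref{eq-gadget}, and set
$\cN_i=\cN(W_i,\delta)$ for a small $\delta>0$. If $S\notin\cF$, the channels
$W_i$, $i\in S$, have a common type. By Part 2 of Proposition
\ref{prop-simulation}, $(\cN_S^c)^{\otimes n}$ dominates $\cN_S^{\otimes n}$
for every $n$, and Lemma \ref{lem-dominate} applies.

If $S\in\cF$, choose $U$ and the letters $(x_l)_{l\in S}$ as in the previous
proof, and send the state $\rho_{x_l}$ through $\cN_l$ for each $l\in S$. By
Part 1 of Proposition \ref{prop-simulation}, the joint state of $U$ with
either party is within trace distance $t\delta$ of the corresponding state
in that proof, tensored with a fixed state. By the theorem of Alicki and
Fannes \cite{AF}, the conditional entropy $H(U|\,\cdot\,)$ is uniformly
continuous in the trace distance, with a modulus that depends only on the
number of values of $U$. Consequently, for a sufficiently small $\delta$,
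the inequality $I(U;B)>I(U;E)$ persists for all $S\in\cF$, however large the
channels are. Thus $P(\cN_S)>0$.

Finally, replace each $\cN_i$ by $\cN_i^{\otimes h}$. This multiplies all
the capacities by $h$ and preserves Part 2 of the theorem, so a large $h$
gives Part 1.
\end{proof}

\section{From wiretap channels to quantum channels}\label{sec-simulation}
The part of the environment that the eavesdropper should not see will be
encrypted and handed to the receiver, along with a well hidden copy of the
key. The use of hidden information to obtain privacy comes from the bound
entangled private states of Horodecki, Horodecki, Horodecki and Oppenheim
\cite{HHHO}, and the map $\Lambda$ below is essentially the
Hadamard-twisted swap of Horodecki, Pankowski, Horodecki and Horodecki
\cite{HPHH}. What we need in addition is a measure of hiding whose error can
be absorbed exactly, at all block lengths at once.

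Let $\pi$ denote the maximally mixed state, and $\cR$ the channel
$\rho\mapsto(\tr\rho)\pi$; the spaces will be clear from the context. To a
Hermitian map $\Phi:\cL(A)\to\cL(B)$ we attach the Hermitian form on
$\cL(B)\otimes A$ given by
$$q_\Phi(X\otimes\psi,\,Y\otimes\phi)
=\bra\psi\Phi^*(YX^\dagger)\ket\phi~.$$
It depends linearly on $\Phi$, and
$q_{\Phi\otimes\Psi}=q_\Phi\otimes q_\Psi$. Writing vectors as
$v=\sum_kX^k\otimes\ket k$, we have
$$q_\Phi(v)=\sum_{k,l}\tr\big[(X^k)^\dagger\,\Phi(\kb lk)\,X^l\big]~.$$
Thus $q_\Phi\geq0$ iff the Choi matrix of $\Phi$ has a positive partial
transpose. This holds whenever $\Phi$ measures its input and then prepares
a state. For a cq channel $\cC=(\sigma_k)$ the form is
$q_\cC(v)=\sum_k\tr\sigma_kX^k(X^k)^\dagger$, and in particular $q_\cR$ is
positive definite.

\begin{definition}
A Hermitian map $\Delta:\cL(A)\to\cL(B)$ is \textbf{$\epsilon$-faint}, for
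$\epsilon>0$, if there are a cq channel $\cC$ from $A$ to $B$, a finite
measurement $(M_z)$ on $A$, and Hermitian operators $G_z$ on $B$, such that
$$\Delta(\rho)=\sum_z\tr(M_z\rho)\,G_z~,\qquad
\pm q_\Delta\leq\epsilon\,q_\cC~,\qquad p\leq\epsilon^2q_\cC~,$$
where $p$ is the positive semidefinite form
$$p(X\otimes\psi,\,Y\otimes\phi)
=\sum_z\overline{\tr(G_zX)}\,\tr(G_zY)\,\bra\psi M_z\ket\phi~.$$
\end{definition}

\begin{lemma}\label{lem-faint}
Every cq channel is $1$-faint, and every Hermitian map is $C$-faint for some
$C$. If $\Delta_i$ is $\epsilon_i$-faint for $i=1,2$, and $c\neq0$ is real,
then $c\Delta_1$ is $|c|\epsilon_1$-faint, $\Delta_1\otimes\Delta_2$ is
$\epsilon_1\epsilon_2$-faint, and (when the spaces agree)
$\Delta_1+\Delta_2$ is $(\epsilon_1+\epsilon_2)$-faint.
\end{lemma}
\begin{proof}
For a cq channel $\cC=(\sigma_k)$ use $\cC$ itself, the basis measurement,
and $G_k=\sigma_k$. The bound on $p$ is the Cauchy--Schwarz inequality
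\begin{equation}\label{eq-cs}
\sum_k|\tr\sigma_kX^k|^2\leq q_\cC(v)~.
\end{equation}
For a general Hermitian map, take a measurement whose operators span
$\cL(A)$, so that suitable $G_z$ exist. Take $\cC=\cR$, and recall that
$q_\cR$ is positive definite.

The assertion on $c\Delta_1$ is immediate. For $\Delta_1\otimes\Delta_2$,
take the tensor products of all the data and apply \eqref{eq-tensor}. For
the sum, let $\epsilon=\epsilon_1+\epsilon_2$ and $c_i=\epsilon_i/\epsilon$.
Use $\cC=c_1\cC_1+c_2\cC_2$, the measurement $(c_iM^i_z)_{i,z}$, and the
operators $G^i_z/c_i$. Then
$\pm q_{\Delta_1+\Delta_2}\leq\sum_i\epsilon_iq_{\cC_i}=\epsilon q_\cC$, and
$p=\sum_ip_i/c_i\leq\epsilon\sum_i\epsilon_iq_{\cC_i}=\epsilon^2q_\cC$.
\end{proof}

Let $d\geq2$ be a power of $2$, and let $(u_{ij})$ be a symmetric
$d\times d$ Hadamard matrix, such as Sylvester's. For $g\in\{0,1\}$ let
$\cH_g$ be the channel on $\mathbb C^d$ with the Kraus operators
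\begin{equation}\label{eq-kraus}
\frac{\kb ij+(-1)^gu_{ij}\kb ji}{\sqrt{d-1}}~,\qquad1\leq i<j\leq d~.
\end{equation}
The $d(d-1)$ operators obtained from both values of $g$ are pairwise
orthogonal in the Hilbert--Schmidt inner product, and have equal norms.
Nevertheless, both channels are close to $\cR$ in the sense just defined.

\begin{lemma}\label{lem-hiding}
For $g=0,1$ we have $\cH_g(\pi)=\pi$, and $\cH_g-\cR$ is
$(12/\sqrt d)$-faint.
\end{lemma}
\begin{proof}
Define
$$\cZ(\rho)=\sum_i\rho_{ii}\kb ii~,\qquad
\Lambda(\rho)=\sum_{i\neq j}u_{ij}\rho_{ji}\kb ij~.$$
Expanding \eqref{eq-kraus} gives
$$\cH_g-\cR=\frac{\cR-\cZ+(-1)^g\Lambda}{d-1}~,$$
and the right side vanishes on $\pi$. Since $\cR$ and $\cZ$ are cq channels
and $(2+4\sqrt d)/(d-1)\leq12/\sqrt d$, by Lemma \ref{lem-faint} it suffices
to show that $\Lambda$ is $4\sqrt d$-faint. We use $\cC=\frac12(\cR+\cZ)$.
For $v=\sum_kX^k\otimes\ket k$,
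$$q_\cR(v)=\frac1d\sum_{i,j,k}|X^k_{ij}|^2~,\qquad
q_\cZ(v)=\sum_{j,k}|X^k_{kj}|^2~,\qquad
q_\Lambda(v)=\sum_j\sum_{k\neq l}u_{kl}\overline{X^k_{kj}}X^l_{lj}~.$$
The matrix $(u_{kl})$ with its diagonal removed has norm at most
$\sqrt d+1$, so $\pm q_\Lambda\leq(\sqrt d+1)q_\cZ\leq4\sqrt d\,q_\cC$.

Let $z\in\mathbb C^d$ be a random vector whose coordinates are independent
uniform fourth roots of unity. Take the measurement $M_z=4^{-d}\kb zz$ and
the operators $G_z=\Lambda(\kb zz)$. For $i\neq j$ we have
$\mathbb E[\bra z\rho\ket z\,z_j\overline{z_i}]=\rho_{ji}$, and hence
$\sum_z\tr(M_z\rho)G_z=\Lambda(\rho)$. Furthermore,
$$p(v)=\mathbb E\,\Big|\sum_k\sum_{i\neq j}
u_{ij}X^k_{ij}\,z_i\overline{z_j}\,\overline{z_k}\Big|^2~.$$
After cancellation, the exponents in these monomials lie in
$\{1,0,-1,-2\}$, so distinct monomials are orthonormal. The terms with $k=i$
give the monomials $\overline{z_j}$, each of them $d-1$ times. A term with
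$k\neq i$ gives a monomial that determines $i$ and the multiset $\{j,k\}$,
and so occurs at most twice. Applying Cauchy--Schwarz to the coefficient of
each monomial,
$$p(v)\leq d\sum_{j,k}|X^k_{kj}|^2+2\sum_{i,j,k}|X^k_{ij}|^2
=d\,q_\cZ(v)+2d\,q_\cR(v)\leq4d\,q_\cC(v)~,$$
which is more than is needed.
\end{proof}

\begin{proof}[\textbf{\em Proof of Proposition \ref{prop-simulation}}]
Put $\gamma=\delta^2/4$ and $\epsilon=\gamma/4$. Let $A_0$ be spanned by the
letters of $W$, and let $B_0,E_0$ be its output spaces. Choose an isometry
$V:A_0\to B_0\otimes E_0\otimes F$ that maps $\ket x$ to a purification of
$\omega_x\otimes\zeta_x$ together with a copy of $x$. Here $F$ consists of
$s$ qubits, and holds the purifying system and the copy. Thus
$$\tr_FV\rho V^\dagger=\sum_x\rho_{xx}\,\omega_x\otimes\zeta_x~.$$
Let $P_g$, $g\in\{0,1\}^{2s}$, be the Pauli operators on $F$, and define
channels from $A_0$ to $B_0\otimes F$ by
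$\cP_g(\rho)=P_g(\tr_{E_0}V\rho V^\dagger)P_g^\dagger$. Their average is
$\rho\mapsto\omega(\rho)\otimes\pi$.

Let $A_1=B_1=(\mathbb C^d)^{\otimes2s}$, and let
$\cH_g=\cH_{g_1}\otimes\cdots\otimes\cH_{g_{2s}}$. Its Kraus operators
$H_{g,\alpha}$ are the tensor products of those in \eqref{eq-kraus}. With
$A=A_0\otimes A_1$ and $B=B_0\otimes F\otimes B_1$, consider the channel from
$A$ to $B$ given by
$$\cN_0=4^{-s}\sum_g\cP_g\otimes\cH_g=\cB+\Delta~,$$
where
$$\cB(\rho)=\omega(\tr_{A_1}\rho)\otimes\pi~,\qquad
\Delta=4^{-s}\sum_g\cP_g\otimes(\cH_g-\cR)~.$$
The maps $\cP_g$ are $C$-faint for some $C$ that does not depend on $d$. By
Lemmas \ref{lem-faint} and \ref{lem-hiding}, $\Delta$ is therefore
$C\big((1+12/\sqrt d)^{2s}-1\big)$-faint. Fix $d$ so large that $\Delta$ is
$\epsilon$-faint, and let $\cC=(\sigma_y)$, $(M_z)$, $(G_z)$ and $p$ be as in
the definition, where $y$ runs over the basis of $A$. The required channel
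is
\begin{equation}\label{eq-channel}
\cN=(1-4\gamma)\,\cN_0+\gamma\,\cC+3\gamma\,\cR~.
\end{equation}

We take the environment of $\cN$ to be the direct sum of environments of
the three terms, and its isometry to be the sum of their isometries, weighted
by the square roots of the coefficients. The environment of $\cC$ contains a
copy of the basis label $y$, and that of $\cR$ contains the input itself.
For $\cN_0$ we use the isometry
$$\psi\otimes\phi\mapsto2^{-s}\sum_{g,\alpha}
P_gV\psi\otimes H_{g,\alpha}\phi\otimes\ket{g,\alpha}~,$$
whose environment consists of $E_0$ and the last register.

To prove Part 1, let $\rho_x=\kb xx\otimes\pi$. As $\cH_g(\pi)=\pi$, we have
$\cN_0(\rho_x)=\omega_x\otimes\pi$. The operators $H_{g,\alpha}$ are
pairwise orthogonal and have equal norms, so
$\tr H_{g,\alpha}\pi H_{g',\alpha'}^\dagger$ is a constant when
$(g,\alpha)=(g',\alpha')$, and vanishes otherwise. It follows that
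$\cN_0^c(\rho_x)=\zeta_x\otimes\pi$. When applied to a purification of
$\rho_x$, the isometries of $\cN$ and $\cN_0$ produce unit vectors with inner
product $\sqrt{1-4\gamma}$. These pure states are at trace distance
$2\sqrt\gamma=\delta$, and Part 1 follows by taking partial traces.

For Part 2 we place two auxiliary channels between the eavesdropper and the
receiver. Let $(\omega',\zeta')$ be obtained from $W$ by adding all the
labels $y$ and $z$ as distinct public letters. Let $\cM$ be the channel that
measures $A$ and records the outcome $x$, $y$ or $z$, using the operators
$$(1-4\gamma)\,\kb xx\otimes I~,\qquad2\gamma\,\kb yy~,\qquad2\gamma\,M_z~.$$
Set $\cV=\omega'\circ\cM$ and $\cE=\zeta'\circ\cM$.

First, the eavesdropper can produce the output of $\cE$. She measures which
of the three summands of the environment she holds. In the first she keeps
$E_0$, whose state is $\zeta(\tr_{A_1}\rho)$. In the second she reads $y$. In
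the third she holds the input, and measures it in the basis with probability
$\frac13$, and by $(M_z)$ with probability $\frac23$. Hence
\begin{equation}\label{eq-degrade}
\cE=\cD\circ\cN^c\quad\mbox{for some channel }\cD~.
\end{equation}

Second, we claim that there is a Hermitian map $K$, from $\cL(B)$ to the
operators on the output of $\cV$, such that
\begin{equation}\label{eq-key}
\cV^*\circ K=\cN^*\qquad\mbox{and}\qquad
0\leq q_\cV(Kv)\leq q_\cN(v)\quad\mbox{for all }v\in\cL(B)\otimes A~,
\end{equation}
where $K$ acts on the first factor of $v$. Put $K(I)=I$, and for a traceless
$X$ put
$$K(X)=\widetilde X\;\oplus\;\frac12\sum_y\tr(\sigma_yX)\kb yy\;\oplus\;
\frac{1-4\gamma}{2\gamma}\sum_z\tr(G_zX)\kb zz~,$$
where $\widetilde X\in\cL(B_0)$ is the normalized partial trace of $X$ over
$F\otimes B_1$. For such an $X$ we have $\cR^*(X)=0$, and so
$$\cV^*(K(X))=(1-4\gamma)\cB^*(X)+\gamma\,\cC^*(X)+(1-4\gamma)\Delta^*(X)
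=\cN^*(X)~.$$
This gives the identity in \eqref{eq-key}. Also, $q_\cV\geq0$, since $\cV$
measures its input and then prepares a state.

By the identity just proved, the two forms $q_\cN(\cdot,\cdot)$ and
$q_\cV(K\cdot,K\cdot)$ take the same value, namely
$\bra\psi\cN^*(Y)\ket\phi$, on every pair $(I\otimes\psi,Y\otimes\phi)$. The
subspace $I\otimes A$ thus lies in the kernel of their difference, and it
suffices to compare them on vectors $v=\sum_yX^y\otimes\ket y$ in which all
the $X^y$ are traceless. For such a $v$, the three blocks in the definition
of $K$ contribute separately to $q_\cV(Kv)$. The first contributes at most
$(1-4\gamma)q_\cB(v)$, by the Schwarz inequality
$\widetilde X\widetilde X^\dagger\leq\widetilde{XX^\dagger}$. The second
contributes $\frac\gamma2\sum_y|\tr\sigma_yX^y|^2$, which is at most
$\frac\gamma2q_\cC(v)$ by \eqref{eq-cs}. The third contributes
$\frac{(1-4\gamma)^2}{2\gamma}p(v)\leq\frac{\epsilon^2}{2\gamma}q_\cC(v)$.
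Recalling that $\epsilon=\gamma/4$, we obtain
$$q_\cV(Kv)\leq(1-4\gamma)\,q_\cB(v)+\frac{17\gamma}{32}\,q_\cC(v)~.$$
On the other hand, by \eqref{eq-channel} and the bounds
$q_\Delta\geq-\epsilon q_\cC$ and $q_\cR\geq0$,
$$q_\cN(v)\geq(1-4\gamma)\,q_\cB(v)+\frac{3\gamma}4\,q_\cC(v)~.$$
This establishes \eqref{eq-key}. It also shows that $\cN$ has a positive
partial transpose, as stated in Section \ref{sec-intro}.

Now let $W_1,\ldots,W_m$ have a common type $\theta$, and mark the objects
constructed from $W_i$ with the index $i$. By \eqref{eq-degrade},
$\bigotimes_i\cN_i^c$ dominates $\bigotimes_i\cE_i$. By Lemma
\ref{lem-type}, the product of the wiretap channels $(\omega'_i,\zeta'_i)$
has type $\theta$, so $\bigotimes_i\zeta'_i$ dominates
$\bigotimes_i\omega'_i$. Applying $\bigotimes_i\cM_i$ before both, we find
that $\bigotimes_i\cE_i$ dominates $\bigotimes_i\cV_i$.

Finally, by \eqref{eq-tensor}, the relations \eqref{eq-key} continue to hold
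when $\cV$, $K$ and $\cN$ stand for $\bigotimes_i\cV_i$, $\bigotimes_iK_i$
and $\bigotimes_i\cN_i$. Evaluating them at $v=X\otimes\psi$, for a
Hermitian $X$ and an arbitrary $\psi$, gives $\cV^*(K(X))=\cN^*(X)$ and
$\cV^*(K(X)^2)\leq\cN^*(X^2)$. Hence $\bigotimes_i\cV_i$ dominates
$\bigotimes_i\cN_i$, and Part 2 follows by transitivity.
\end{proof}

\end{document}
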